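\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\albdim}{Albdim}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ah}{\widehat A}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}

\title[Irregular surfaces with $K^2=2p_g$]{A short proof of the classification of minimal irregular surfaces with $K^2=2p_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciliberto, Mendes Lopes and Pardini have classified the minimal irregular surfaces of general type with $K^2=2p_g$. We give a short proof of their theorem, based on computing the class of a single divisor on $S\times\Pic^0(S)$.
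\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Debarre's inequality \cite{De} states that $K^2\geqslant 2p_g$ for every irregular minimal surface of general type. The surfaces attaining the bound were determined by Ciliberto, Mendes Lopes and Pardini \cite[Theorem 1.1]{CMP}, and the purpose of this note is to give a simpler proof of their result:

\begin{thm}\label{main}
Let $S$ be a minimal complex surface of general type with $q>0$ and $K^2=2p_g$. Then one of the following holds:
\begin{enumerate}
\item $q=1$, the Albanese map is a genus $2$ fibration all of whose fibres are $2$--connected, and $S$ has a morphism of degree $2$ onto a $\pp^1$--bundle over $\Alb(S)$;
\item $p_g=q=2$ and $S$ is the minimal resolution of a double cover of a principally polarized abelian surface $(A,\Theta)$, whose branch divisor has class $2\Theta$ and at most negligible singularities;
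\item $p_g=q=3$ and $S$ is the symmetric square of a curve of genus $3$;
\item $p_g=q=4$ and $S$ is a product of two curves of genus $2$.
\end{enumerate}
In particular $q\leqslant 4$, and $\chi=1$ if $q\geqslant 2$.
\end{thm}

The proof in \cite{CMP} goes case by case. It quotes Horikawa \cite{Ho} for $q=1$, Debarre \cite{De} for $q\geqslant 4$, and \cite{CCM} for $p_g=q=3$. For $p_g=q=2$ it needs the smoothness of the general paracanonical curve and a classification of abelian varieties in Brill--Noether loci. The case $q=3$, $p_g=4$ is excluded by a study of the canonical and bicanonical maps. These last two cases lie on the Severi line $K^2=4\chi$, so they also follow from the later description of that line, due to Barja, Pardini and Stoppino \cite{BPS} and to Lu and Zuo \cite{LZ} (for $K$ ample it goes back to Manetti \cite{Ma}). Both \cite{BPS} and \cite{LZ} argue asymptotically on a tower of \'etale covers. The former uses the Clifford--Severi inequalities and the bounds of Castelnuovo and Debarre--Fahlaoui, and the latter uses a refined slope inequality and Xiao's bound on automorphism groups. For $q\geqslant 3$ one can now also appeal to the much stronger inequality of Du, Ling and L\"u \cite{DLL}, which builds on \cite{LZ} and on the classification of surfaces with $p_g=q=3$.

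We use none of these results, and we treat all $q\geqslant 2$ by one construction. The paracanonical curves through $\chi-1$ general points form a divisor on $S\times \Pic^0(S)$. We compute its class by Grothendieck--Riemann--Roch and complete a square. This gives a decomposition
\[
K=a^*\theta+F+\Delta,\qquad K\cdot a^*\theta=2q,
\]
where $a$ is the Albanese map, $\theta$ is an ample rational class, $F$ is effective and a multiple of $\Delta$ moves. If $\chi=1$, then $K^2=2q$ leaves no room for $F$ and $\Delta$. It follows that $\theta$ is a principal polarization, and this identifies $S$ (see \S\ref{chi1}). If $\chi\geqslant2$, the index theorem gives $K\cdot(F+\Delta)>2(\chi-1)$, that is, $K^2>2p_g$ (see \S\ref{proof}). Apart from standard facts on surfaces and abelian varieties, the inputs are those listed in Theorem \ref{known}, all of which are also used in \cite{CMP}. For $q=1$ we include the standard argument.

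The closest earlier work is that of Du, Jiang and Zhang \cite[\S 4]{DJZ} on surfaces with $p_g=q=2$ and $K^2=5,6$. Following Chen and Hacon \cite{CH}, they obtain a polarization of $\Pic^0(S)$ from a Fourier--Mukai transform and pass to the associated \'etale cover of $S$. There they find the equivalent of $K\cdot a^*\theta=4$ and study the class $K-a^*\theta$. What we add is a direct definition of the polarization in terms of $K$, valid for all $q$ and $\chi$ and requiring no information on the structure of $a_*\omega_S$, together with the use of base points when $\chi>1$. Transforms of $\omega_S$ and families of paracanonical divisors were used earlier to recognize theta divisors, see \cite{HP,BLNP}.

\section{Preliminaries}

Throughout, $S$ is a minimal complex surface of general type, with canonical class $K$ and invariants $p_g$, $q$ and $\chi=p_g-q+1\geqslant 1$. We write $a\colon S\to A=\Alb(S)$ for the Albanese morphism, $\albdim(S)$ for the dimension of its image, and $\Ah=\Pic^0(A)=\Pic^0(S)$. A \emph{fibration} is a morphism with connected fibres onto a smooth curve. Classes of divisors are taken in real cohomology, and pull-backs of classes by $a$ or by the projections of a product are often left implicit.

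\subsection{Some known results on irregular surfaces}

\begin{thm}\label{known}
The following hold.
\begin{enumerate}
\item {\rm(Generic vanishing, \cite[Theorem 1]{GL}.)} If $\albdim(S)=2$, then $h^1(K+\eta)=h^2(K+\eta)=0$ for general $\eta\in\Ah$.
\item {\rm(Severi inequality, \cite{Pa}.)} If $\albdim(S)=2$, then $K^2\geqslant 4\chi$.
\item {\rm(Slope inequality, \cite[Theorem 2]{Xi}.)} If $S$ has a fibration with fibres of genus $g$ and base of genus $b$, then
\[
K^2-8(g-1)(b-1)\geqslant \Big(4-\frac4g\Big)\big(\chi-(g-1)(b-1)\big)\geqslant 0.
\]
\item {\rm(\cite{Be}.)} In the situation of {\rm(iii)} one has $q\leqslant b+g$, with equality only if $S$ is birational to a product of curves of genera $b$ and $g$.
\item {\rm(\cite{Be}.)} One has $p_g\geqslant 2q-4$, with equality only if $S$ is a product of curves of genera $2$ and $q-2$.
\end{enumerate}
\end{thm}

\subsection{A polarization on the Picard variety}\label{pol}

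Assume $q>0$. If $\omega\neq0$ is a holomorphic $1$--form on $S$, the class $i\omega\wedge\bar\omega$ has square zero and is positive on K\"ahler classes. As $K$ is nef and $K^2>0$, the index theorem gives $K\cdot(i\omega\wedge\bar\omega)>0$. So there is a basis $\omega_1,\dots,\omega_q$ of $H^0(\Omega^1_S)=H^0(\Omega^1_A)$ such that
\begin{equation}\label{eq:basis}
K\cdot (i\omega_j\wedge\bar\omega_k)=2\delta_{jk}.
\end{equation}
Let $\mathcal P$ be the Poincar\'e bundle on $A\times \Ah$. Its class $P$ is real, of type $(1,1)$, and is a nondegenerate tensor in $H^1(A)\otimes H^1(\Ah)$. Hence
\[
P=i\sum_j(\omega_j\wedge\bar\xi_j+\xi_j\wedge\bar\omega_j)
\]
for a basis $\xi_1,\dots,\xi_q$ of $H^0(\Omega^1_{\Ah})$. We define K\"ahler classes on $A$ and on $\Ah$ by
\[
\theta=i\sum_j\omega_j\wedge\bar\omega_j,\qquad \lambda=i\sum_j\xi_j\wedge\bar\xi_j .
\]
By \eqref{eq:basis} we have $K\cdot\theta=2q$. Let $p\colon S\times\Ah\to\Ah$ be the projection. For a finite, possibly empty, set $Z\subset S$, let $\mathcal F_Z$ be the tensor product of the pull-backs of $\mathcal I_Z(K)$ and of $\mathcal P$ to $S\times\Ah$.

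\begin{lem}\label{grr}
One has $\sum_n(-1)^nc_1(R^np_*\mathcal F_Z)=-\lambda$.
\end{lem}

\begin{proof}
By Grothendieck--Riemann--Roch, the left hand side is the component in $H^2(\Ah)$ of
\[
p_*\Big(\big(1+\tfrac12K+(\chi-\#Z)[\mathrm{pt}]\big)\,e^P\Big).
\]
Since $P^n\in H^n(S)\otimes H^n(\Ah)$, this component is $\frac14p_*(K\cdot P^2)$. The terms of $P^2$ of type $(2,0)$ or $(0,2)$ on $S$ are killed by $K$, and the others add up to
\[
-2\sum_{j,k}(i\omega_j\wedge\bar\omega_k)\wedge(i\xi_k\wedge\bar\xi_j).
\]
Thus $p_*(K\cdot P^2)=-4\lambda$ by \eqref{eq:basis}.
\end{proof}

In particular $\lambda$ is the class of an ample line bundle $L$. Let $\varphi\colon\Ah\to A$ be the associated isogeny (see \cite[Chapters 2 and 3]{BL}). It has degree $N=\chi(L)^2$ and satisfies
\[
(\varphi\times\mathrm{id})^*\mathcal P\cong \sigma^*L\otimes \mathrm{pr}_1^*L^{-1}\otimes \mathrm{pr}_2^*L^{-1},
\]
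where $\sigma$ is the addition of $\Ah$. Comparing Chern classes, we get $\varphi^*\omega_j=\xi_j$. Now consider
\[
u\colon S\times\Ah\to A,\qquad u(x,\eta)=a(x)+\varphi(\eta).
\]
This morphism is smooth and its fibres are \'etale covers of $S$ of degree $N$. They are connected, because $H_1(S,\mathbb Z)\to H_1(A,\mathbb Z)$ is onto. From $u^*\omega_j=\omega_j+\xi_j$ we obtain the identity on which the proof rests:
\begin{equation}\label{eq:square}
u^*\theta=i\sum_j(\omega_j+\xi_j)\wedge(\bar\omega_j+\bar\xi_j)=\theta+P+\lambda .
\end{equation}

\section{Surfaces with $K^2=2q$ and $p_g=q$}\label{chi1}

\begin{ex}\label{examples}
The following well known minimal surfaces have $p_g=q$ and $K^2=2q$.

For $q=2$, take a principally polarized abelian surface $(A,\Theta)$ and a double cover of $A$ whose branch divisor has class $2\Theta$ and at most negligible singularities, and let $S$ be its minimal resolution. The condition on the singularities is equivalent to the cover having at most rational double points (see \cite[III.7]{BHPV}).

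For $q=3$, take the symmetric square of a smooth curve of genus $3$. The Abel map sends it birationally onto a theta divisor of the Jacobian.

For $q=4$, take a product of two curves of genus $2$.
\end{ex}

\begin{thm}\label{thm:chi1}
If $\albdim(S)=2$, $p_g=q$ and $K^2=2q$, then $S$ is one of the surfaces of Example \ref{examples}.
\end{thm}

In each example $K$ is the pull-back of a principal polarization, and the main point is to prove this a priori. The first two lemmas will be used again in \S\ref{proof}, so for now we assume only that $\albdim(S)=2$. We set $r=\chi-1$ and we fix a set $Z$ of $r$ general points of $S$.

\begin{lem}\label{divisor}
There is an effective divisor $Y$ on $S\times\Ah$ which contains $Z\times \Ah$ and has class $K-\theta+u^*\theta$.
\end{lem}

\begin{proof}
Put $R^n=R^np_*\mathcal F_Z$. By generic vanishing and the generality of $Z$, for general $\eta\in\Ah$ the sheaf $\mathcal I_Z(K+\eta)$ has $h^0=1$ and $h^1=0$. Moreover it has $h^2=h^0(-\eta)=0$ for every $\eta\neq0$.

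Therefore $R^2$ is supported at the origin, and $c_1(R^2)=0$ because $q\geqslant 2$. The sheaf $R^1$ is torsion, so $c_1(R^1)$ is the class of a divisor $T\geqslant 0$. The sheaf $R^0$ has rank one. As $\mathcal F_Z$ is flat over $\Ah$, it is locally the kernel of a map of vector bundles, so it is reflexive, hence invertible. Lemma \ref{grr} now reads $T-c_1(R^0)=\lambda$.

The evaluation map $p^*R^0\to\mathcal F_Z$ is nonzero. It defines an effective divisor $Y_0\supset Z\times\Ah$ of class $K+P-c_1(R^0)$. Then $Y=Y_0+S\times T$ has class $K+P+\lambda$, and we conclude by \eqref{eq:square}.
\end{proof}

Write $Y=F\times\Ah+Y'$, where $F\geqslant0$ is a divisor on $S$ and $Y'\geqslant 0$ has no component of the form $C\times\Ah$. Setting $\Delta=K-\theta-F$, we have
\begin{equation}\label{eq:K2}
K^2=2q+K\cdot F+K\cdot\Delta .
\end{equation}

\begin{lem}\label{delta}
One has $K\cdot\Delta\geqslant0$ and $\Delta^2\geqslant \#(Z\setminus F)$.
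\end{lem}

\begin{proof}
The set $\Sigma$ of points $x\in S$ with $\{x\}\times\Ah\subset Y'$ is closed and contains no curve, so it is finite. It contains $Z\setminus F$.

Let $X=u^{-1}(0)$ and let $\pi\colon X\to S$ be the projection. For $t\in\Ah$, the map $j_t(x,\eta)=(x,\eta+t)$ sends $X$ isomorphically onto the fibre $u^{-1}(\varphi(t))$. Let $y\in X$. If $\pi(y)\in\Sigma$, then $j_t(y)\in Y'$ for all $t$; otherwise $j_t(y)\notin Y'$ for general $t$. So, for general $t$ and $t'$, the pull-backs $D_t=j_t^*Y'$ and $D_{t'}=j_{t'}^*Y'$ are effective divisors with no common component, and both contain $\pi^{-1}(\Sigma)$. Their class is $\pi^*\Delta$, because $Y'$ has class $\Delta+u^*\theta$ and $u\circ j_t$ is constant. Hence
\[
N\,K\cdot\Delta=\pi^*K\cdot D_t\geqslant0,\qquad N\Delta^2=D_t\cdot D_{t'}\geqslant N\,\#\Sigma. \qedhere
\]
\end{proof}

\begin{lem}\label{principal}
If $K^2=2q$, then $K=a^*\theta$ and $\theta$ is the class of a principal polarization $\Theta$.
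\end{lem}

\begin{proof}
By \eqref{eq:K2} and Lemma \ref{delta} we have $K\cdot F=K\cdot\Delta=0$ and $\Delta^2\geqslant0$, so $\Delta=0$ by the index theorem. The components of $F$ are $(-2)$--curves, which are contracted by $a$. Hence $F^2=F\cdot(K-\theta)=0$, and $F=0$ by the index theorem again. This proves that $K=a^*\theta$.

Now $Y$ has class $u^*\theta$, so it is disjoint from the general fibre of $u$. Since $u$ is smooth and proper with connected fibres, $Y=u^*\Theta$ for an effective divisor $\Theta$ on $A$. Restricting to $\{x\}\times\Ah$, we see that $\varphi^*\Theta$ has class $\varphi^*\theta=\lambda$. So $\Theta$ has class $\theta$ and
\[
\chi(L)=N\chi(\OO_A(\Theta))=\chi(L)^2\chi(\OO_A(\Theta)).
\]
Both Euler characteristics are positive integers, so both are equal to $1$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm:chi1}]
Let $q=2$. By Lemma \ref{principal} we have $4=K^2=2\deg a$, and the curves contracted by $a$ are exactly those orthogonal to $K$. So the Stein factorization of $a$ exhibits the canonical model of $S$ as a finite double cover of $A$. The canonical model has only rational double points. Hence the branch divisor $B$ has at most negligible singularities and $a^*B$ has class $2K=2a^*\theta$. Thus $B$ has class $2\Theta$.

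Let $q=3$. For $\alpha=i\omega_j\wedge\bar\omega_k$, Lemma \ref{principal} and \eqref{eq:basis} give
\[
a_*[S]\cdot\theta\cdot\alpha=K\cdot\alpha=2\delta_{jk}=\tfrac13\theta^3\,\delta_{jk}=\theta^2\cdot\alpha .
\]
These classes $\alpha$ span $H^{1,1}(A)$, so $(a_*[S]-\theta)\cdot\theta=0$, and $a_*[S]=\theta$ by hard Lefschetz. A principal polarization is not divisible, so $a$ is birational onto its image, which is an irreducible theta divisor. A principally polarized abelian threefold with irreducible theta divisor is the Jacobian of a smooth curve of genus $3$ (see \cite{OU}). So $S$ is birational to the symmetric square of this curve, and is isomorphic to it because both surfaces are minimal.

If $q\geqslant4$, then $p_g=q\leqslant 2q-4$. By Theorem \ref{known}, (v), we get that $q=4$ and that $S$ is a product of two curves of genus $2$.
\end{proof}

\begin{rem}
The map $u$ has a simple meaning in Example \ref{examples}. There the general paracanonical curve is the pull-back of a translate of $\Theta$. Whether $x$ lies on the curve of $|K+\eta|$ thus depends only on the point $a(x)+\varphi(\eta)$, so $Y$ is a union of fibres of $u$. For an arbitrary $S$ with $\albdim(S)=2$, the number $N(K^2-2q)$ is the canonical degree of the curve cut by $Y$ on a general fibre of $u$.
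\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof}

From now on $q>0$ and $K^2=2p_g=2\chi+2(q-1)$. Suppose that $S$ has a fibration with fibres of genus $g$ and base of genus $b$. Since $g\geqslant 2$, the slope inequality gives $K^2\geqslant 2\chi+6(g-1)(b-1)$, that is,
\begin{equation}\label{eq:slope}
3(g-1)(b-1)\leqslant q-1 .
\end{equation}
If $\albdim(S)=1$, then $a$ is a fibration over a curve of genus $b=q$, and \eqref{eq:slope} forces $q=1$. So $\albdim(S)=2$ whenever $q\geqslant2$. In view of Theorem \ref{thm:chi1}, the next two propositions complete the proof.

\begin{prop}\label{chi2}
If $q\geqslant2$, then $\chi=1$.
\end{prop}

\begin{proof}
Assume that $r=\chi-1\geqslant1$. We have $K^2=2q+2r$, and the Severi inequality yields
\begin{equation}\label{eq:severi}
K^2>4r,\qquad q\geqslant r+2\geqslant 3 .
\end{equation}

\begin{claim}\label{genus2}
$S$ has no fibration with fibres of genus $2$.
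\end{claim}

\begin{proof}[Proof of the Claim]
Let $b$ be the genus of the base of such a fibration. By \eqref{eq:slope} and Theorem \ref{known}, (iv), we have $3b-2\leqslant q\leqslant b+2$. As $q\geqslant3$, the pair $(b,q)$ is $(1,3)$ or $(2,4)$. In both cases $q=b+2$, so $S$ is birational to a product of curves of genera $b$ and $2$. Then $\chi=b-1\leqslant1$, a contradiction.
\end{proof}

We now take the set $Z$ of \S\ref{chi1} to be very general. The next estimate is of a kind familiar from the study of Seshadri constants (cf.\ \cite{EL}).

\begin{claim}\label{curves}
If an irreducible curve $C\subset S$ contains $m\geqslant1$ points of $Z$, then $K\cdot C>2m$.
\end{claim}

\begin{proof}[Proof of the Claim]
The Hilbert scheme of curves on $S$ has countably many components. For a component of dimension less than $m$, the $m$--tuples of points lying on one of its curves form a subset of $S^m$ of dimension less than $2m$. As $Z$ is very general, $C$ moves in a family of dimension at least $m$, and so $h^0(C,\OO_C(C))\geqslant m$. In particular $C^2\geqslant0$. Then $K\cdot C>0$ by the index theorem, and $C\not\cong\pp^1$ by adjunction.

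Suppose $C^2>0$. On an integral curve other than $\pp^1$, a line bundle of degree $d>0$ has at most $d$ independent sections. So $C^2\geqslant m$, and by \eqref{eq:severi}
\[
(K\cdot C)^2\geqslant K^2C^2>4rm\geqslant4m^2 .
\]

Suppose $C^2=0$. Then $h^0(C,\OO_C(C))\leqslant 1$, so $m=1$. The small deformations of $C$ are integral and pairwise disjoint, so they are fibres of a fibration. Claim \ref{genus2} and adjunction give $K\cdot C\geqslant4$.
\end{proof}

Let $F$ and $\Delta$ be as in \eqref{eq:K2} and let $s=\#(Z\cap F)$. Since $K$ is nef, Claim \ref{curves} applied to the components of $F$ that meet $Z$ gives
\[
K\cdot F\geqslant 2s,\quad\text{with strict inequality if } s>0 .
\]
Lemma \ref{delta}, the index theorem and \eqref{eq:severi} give
\[
K\cdot\Delta\geqslant\sqrt{K^2(r-s)}\geqslant 2(r-s),\quad\text{with strict inequality if } s<r .
\]
As $r\geqslant1$, at least one of the two is strict. Then \eqref{eq:K2} yields $K^2>2q+2r$, a contradiction.
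\end{proof}

The last statement is due to Horikawa \cite[Theorem 5.2]{Ho}. We prove it by the usual computation with the relative canonical algebra (cf.\ \cite{CP}).

\begin{prop}
If $q=1$, then $S$ is as in Theorem \ref{main}, {\rm(i)}.
\end{prop}

\begin{proof}
Here $K^2=2\chi>0$, so by the slope inequality the fibres $G$ of $a$ have genus $2$. We have $R^1a_*\OO_S(K)=\OO_A$ and $R^1a_*\OO_S(2K)=0$. By Riemann--Roch, $V_1=a_*\OO_S(K)$ has rank $2$ and degree $\chi$, and $V_2=a_*\OO_S(2K)$ has rank $3$ and degree $K^2+\chi=3\chi$. The multiplication $\Sym^2V_1\to V_2$ is a generically bijective map of bundles of the same degree, so it is an isomorphism.

The divisor $M=K+2G$ is nef and $M^2\geqslant5$. By Reider's theorem \cite{Re}, a base point of $|K+M|$ would lie on an effective divisor $E$ with $(M\cdot E,E^2)=(0,-1)$ or $(1,0)$. This is impossible, since $M\cdot E+E^2$ is even. So $a^*V_2\to\OO_S(2K)$ is onto, and therefore so is $a^*V_1\to\OO_S(K)$. The resulting morphism $S\to\pp(V_1)$ is the canonical map on each smooth fibre, so it has degree $2$.

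Let $G=G_1+G_2$ be a fibre, with $G_1,G_2>0$. If $G_1\cdot G_2\leqslant0$, Zariski's lemma gives $G_1=cG$ with $0<c<1$, and then $K\cdot G_1+G_1^2=2c$ is not an even integer. So $G$ is $1$--connected and $h^0(\OO_G)=1$. Suppose $G_1\cdot G_2=1$. Then $G_1^2=G_2^2=-1$, and $K\cdot G_1=K\cdot G_2=1$ by parity. The space $H^1(\OO_{G_1}(K))$ is dual to
\[
H^0(\OO_{G_1}(-G_2))=\ker\big(H^0(\OO_G)\to H^0(\OO_{G_2})\big)=0,
\]
so $h^0(\OO_{G_1}(K))=1$ by Riemann--Roch. Being globally generated, $\OO_{G_1}(K)$ is then trivial, which contradicts $K\cdot G_1=1$. Hence $G$ is $2$--connected.
\end{proof}

\begin{rem}
Debarre's inequality has not been used, and the argument reproves it. Indeed, \eqref{eq:slope} and the proof of Proposition \ref{chi2} only need $K^2\leqslant2p_g$. Under this assumption either $q=1$, and $K^2\geqslant 2\chi=2p_g$ by the slope inequality, or $\albdim(S)=2$ and $\chi=1$, and $K^2\geqslant 2q=2p_g$ by \eqref{eq:K2} and Lemma \ref{delta}.
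\end{rem}

\end{document}
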